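\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\conc}{{}^{\smallfrown}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\Rat}{\mathbb Q}
\newcommand{\AAA}{\mathcal A}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}

\title{The non-hyperarithmetic degrees, without jump inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Greenberg, Montalb\'an and Slaman that the non-hyperarithmetic degrees form a degree spectrum. It uses only textbook facts about $\Pi^1_1$ sets. The structure can be taken to be a linear ordering, of which a single Turing functional produces a copy from every non-hyperarithmetic oracle.
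\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a theorem found independently by Slaman \cite{Sla98} and Wehner \cite{Weh98}, and proved again by Hirschfeldt \cite{Hir06}.

\begin{theorem}\label{thm_SW}
Some countable structure has no computable copy, but has an $X$-computable copy for every noncomputable set $X$.
\end{theorem}

The \emph{degree spectrum} of a countable structure consists of the Turing degrees that compute a copy of it. Theorem \ref{thm_SW} thus says that the nonzero degrees form a spectrum, and it prompted a search for other spectra which omit only countably many degrees. Goncharov, Harizanov, Knight, McCoy, Miller and Solomon \cite{GHKMMS} obtained the non-low$_\alpha$ degrees by a method of jump inversion for structures. Building on this, Greenberg, Montalb\'an and Slaman \cite{GMS} proved the hyperarithmetic counterpart of Theorem \ref{thm_SW}.

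\begin{theorem}[Greenberg, Montalb\'an and Slaman]\label{thm_main}
The non-hyperarithmetic degrees form the degree spectrum of a countable structure.
\end{theorem}

Harrison-Trainor \cite{HT25} has since proved the same for the non-arithmetic degrees, using a new kind of jump inversion.

The two earlier proofs of Theorem \ref{thm_main} that we know of are both in \cite{GMS}. The first relativises Wehner's construction to iterated jumps of $\emptyset$ and inverts these jumps, which requires sharp rank calculations for trees built by transfinite recursion. The resulting structures are then assembled along a nonstandard ordinal in an ill-founded model of set theory. The second proof gives a linear ordering. It has the same outline, but relies on Ash's jump inversion for linear orderings and on a linear ordering whose spectrum is the non-low$_2$ degrees.

We give a proof that does not pass through the levels of the hyperarithmetic hierarchy. It diagonalises once, against the partial $\Pi^1_1$ functions. Given the basic properties of $\Pi^1_1$ sets, it needs no iterated jumps, ranks, transfinite recursion or overspill. Its two auxiliary propositions are proved in full, one by uniformising a universal set and the other by translating in a vector space. In Section \ref{sec_LO} we turn the structure into a linear ordering. The argument for linear orderings in \cite{GMS} is not uniform in the oracle; the one here is.

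Several of the ideas are borrowed. The use of a family of finite objects whose $e$th part avoids the $e$th object in a list is Wehner's. Our way of listing the family, by following the oracle until it leaves a given path, is close to Hirschfeldt's listing of the isolated paths of a tree \cite{Hir06}. That ill-founded structures can erase unwanted information about the oracle is a central idea of \cite{GMS}. Proposition \ref{prop_trees} is known: statements of this kind go back to Harrison \cite{Har68}, and are a standard tool for isomorphism problems (see, for example, \cite{FFHKMM}). We prove it with the group trees of Makkai \cite{Mak81} (see also Morozov \cite{Mor93} and Knight and Millar \cite{KM10}). The coding in Section \ref{sec_LO} is a version of that of Friedman and Stanley \cite{FS89}; compare \cite{HTM22}. The contribution of this paper is the observation that Proposition \ref{prop_trees} allows a Wehner-style argument to be run directly for $\Pi^1_1$ functions, so that no jump has to be inverted.

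Whether a linear ordering can witness Theorem \ref{thm_SW} is still open; see \cite{CHT26}, where the corresponding problem for torsion-free abelian groups is solved. Our method does not address this question, since the decoding in Section \ref{sec_LO} takes several jumps.

\section{A structure for the non-hyperarithmetic degrees}

This section contains the whole proof of Theorem \ref{thm_main}. We identify binary strings, elements of $2^\w$ and partial functions from $\w$ to $2=\{0,1\}$ with their graphs. So for a string $\s$, the relation $\s\subseteq\psi$ says that $\psi(n)$ is defined and equal to $\s(n)$ for all $n<|\s|$.

\subsection{Discussion}

Given a partial function $\psi$, consider the family of minimal strings $\s$ with $\s\nsubseteq\psi$. If $\psi$ is partial computable, then any noncomputable $X$ can enumerate this family. For each string $\tau$ it writes out $\tau\conc X$, releasing a new bit only after seeing that the string written so far is contained in $\psi$. Since $\tau\conc X\ne\psi$, the process comes to rest on a member of the family, and every member is obtained in this way.

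We want to do the same when $\psi$ is $\Pi^1_1$ and $X$ is not hyperarithmetic. We still have $\tau\conc X\neq\psi$, but $X$ can no longer wait to see whether a string is contained in $\psi$. Instead it writes out \emph{all} the bits of $\tau\conc X$, recording each by a computable tree. This tree is well-founded if the bit should have been released. Otherwise it is isomorphic to a fixed ill-founded tree, which also marks the places where nothing was written. The surplus bits therefore have no effect on the isomorphism type. The remaining bits can be read off in a $\Pi^1_1$ way from any hyperarithmetic copy, and this is what allows us to diagonalise.

\subsection{The proof}

We list the standard facts that we assume, state two propositions, and deduce the theorem from them. The propositions are proved in Subsections \ref{sec_diag} and \ref{sec_trees}.

\subsubsection{$\Pi^1_1$ sets}

The following can be found in \cite[Chapters I and II]{Sacks}. All relations are on $\w$.
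\begin{itemize}
\item The $\Pi^1_1$ relations are closed under conjunction, disjunction, number quantifiers and computable substitution, and there is a universal $\Pi^1_1$ relation for each arity. A relation which is $\Pi^1_1$ relative to a $\Delta^1_1$ set is $\Pi^1_1$.
\item (Kleene) A set is hyperarithmetic if and only if it is $\Delta^1_1$. In particular, an element of $2^\w$ whose graph is $\Pi^1_1$ is hyperarithmetic.
\item (Normal form) For each $\Pi^1_1$ set $P$ there are uniformly computable nonempty trees $T_m\subseteq\w^{<\w}$ such that $m\in P$ if and only if $T_m$ has no infinite branch.
\item (Kreisel's uniformisation) Each $\Pi^1_1$ relation $R\subseteq\w\times\w$ contains a partial function which has $\Pi^1_1$ graph and the same domain as $R$.
\end{itemize}

\subsubsection{A diagonal sequence}

A sequence $\seq{g_e}_{e<\w}$ of partial functions from $\w$ to $2$ is \emph{uniformly $\Pi^1_1$} if the set $\{(e,n,i): g_e(n)=i\}$ is $\Pi^1_1$.

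\begin{proposition}\label{prop_diag}
There is a uniformly $\Pi^1_1$ sequence $\seq{\psi_e}$ such that every uniformly $\Pi^1_1$ sequence $\seq{g_e}$ satisfies $g_e=\psi_e$ for some $e$.
\end{proposition}

\subsubsection{Trees}

A \emph{forest} is a countable set with a parent function, the iteration of which takes each node to a fixed point. The fixed points are the \emph{roots}, and the \emph{level} of a node is its distance from its root. The \emph{children} of $x$ are the nodes other than $x$ whose parent is $x$. A \emph{tree} is a forest with one root, and the \emph{tree above $x$} consists of $x$, as root, and its descendants. A \emph{branch} of a tree is an infinite sequence of nodes which starts at the root and passes from each node to one of its children. A tree is \emph{well-founded} if it has no branch. A \emph{labelled} forest has in addition unary predicates $U_0,U_1,\dots$ which partition the nodes; the nodes in $U_j$ have \emph{label} $j$.

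\begin{proposition}\label{prop_trees}
For each $\Pi^1_1$ set $P$ there are a computable ill-founded tree $B$ and uniformly computable trees $C_m$ such that:
\begin{enumerate}
\item if $m\in P$, then $C_m$ is well-founded; and
\item if $m\notin P$, then $C_m\cong B$.
\end{enumerate}
\end{proposition}

\subsubsection{The proof of Theorem \ref{thm_main}}

Fix $\seq{\psi_e}$ as in Proposition \ref{prop_diag}. Apply Proposition \ref{prop_trees} to the $\Pi^1_1$ set $\{(e,\rho)\in\w\times2^{<\w}:\rho\subseteq\psi_e\}$, obtaining trees $B$ and $C_{e,\rho}$.

For $e<\w$ and a finite or infinite binary sequence $Y$, define a labelled tree $K(e,Y)$ as follows. The root has label $e$. It has one child for each pair $(n,i)\in\w\times2$, labelled $2n+i$, and the tree above this child is a copy of
\[
\begin{cases}
C_{e,Y\rest n} & \text{if $Y(n)$ is defined and equal to $i$;}\\
B & \text{otherwise.}
\end{cases}
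\]
All nodes of level at least $2$ have label $0$. Let
\[
\FF_e=\{\s\in2^{<\w} : \s\nsubseteq\psi_e,\text{ and } \s\rest n\subseteq\psi_e \text{ for all } n<|\s|\}.
\]
This set is nonempty, as it contains $\seq{0}$ or $\seq{1}$. Our structure $\AAA$ is the labelled forest made up of infinitely many copies of $K(e,\s)$ for each $e<\w$ and each $\s\in\FF_e$.

For $X\in2^\w$, let $\AAA^X$ be the disjoint union of the trees $K(e,\tau\conc X)$ for $e<\w$ and $\tau\in2^{<\w}$. This forest is computable from $X$, uniformly, and by renumbering its nodes we may take its universe to be $\w$.

\begin{lemma}\label{lem_build}
If $X$ is not hyperarithmetic, then $\AAA^X\cong\AAA$.
\end{lemma}

\begin{proof}
Fix $e$ and $\tau$, and let $Y=\tau\conc X$. Since $Y$ is total and not hyperarithmetic, $Y\nsubseteq\psi_e$. So $Y$ has a unique initial segment $\s$ in $\FF_e$. The definitions of $K(e,Y)$ and $K(e,\s)$ differ only at the pairs $(n,Y(n))$ with $n\ge|\s|$, where the former uses $C_{e,Y\rest n}$ and the latter uses $B$. For such $n$ we have $Y\rest n\nsubseteq\psi_e$, and so $C_{e,Y\rest n}\cong B$. Hence $K(e,Y)\cong K(e,\s)$.

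Moreover, each $\s\in\FF_e$ arises in this way from infinitely many $\tau$, since it arises from every $\tau\supseteq\s$.
\end{proof}

For a root $r$ of a labelled forest, let $D(r)$ be the set of pairs $(n,i)\in\w\times2$ such that $r$ has a child labelled $2n+i$ above which the tree is well-founded. If $\s\in\FF_e$, then $C_{e,\s\rest n}$ is well-founded for all $n<|\s|$, while $B$ is not. So the root $r$ of $K(e,\s)$ satisfies $D(r)=\s$. Every copy of $\AAA$ therefore has the following property:
\begin{itemize}
\item[$(*)$] For each $e$ there is a root labelled $e$, and for every such root $r$, the set $D(r)$ is a binary string which is not contained in $\psi_e$.
\end{itemize}

\begin{lemma}\label{lem_read}
No hyperarithmetic labelled forest has property $(*)$.
\end{lemma}

\begin{proof}
Suppose that $\MM$ is such a forest, with universe a subset of $\w$. Let $r_e$ be the least number which is a root of $\MM$ labelled $e$, and let $g_e=D(r_e)$. By $(*)$, each $g_e$ is a partial function and $g_e\ne\psi_e$. The map $e\mapsto r_e$ is computable from $\MM$, and the relation ``the tree above $x$ is well-founded'' is $\Pi^1_1$ relative to $\MM$. As $\MM$ is hyperarithmetic, $\seq{g_e}$ is uniformly $\Pi^1_1$. This contradicts the choice of $\seq{\psi_e}$.
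\end{proof}

By Lemma \ref{lem_build}, every non-hyperarithmetic set computes a copy of $\AAA$. By Lemma \ref{lem_read}, no hyperarithmetic set does. So Theorem \ref{thm_main} follows from the two propositions, which we now prove.

\subsection{The diagonal sequence}\label{sec_diag}

\begin{proof}[Proof of Proposition \ref{prop_diag}]
From a universal relation we get a list $\seq{W_k}_{k<\w}$ of all $\Pi^1_1$ subsets of $\w\times\w\times2$ such that
\[
R=\{(e,n,i):(e,n,i)\in W_e\}
\]
is $\Pi^1_1$. Uniformise $R$ in its last coordinate, and write the resulting partial function as $(e,n)\mapsto\psi_e(n)$.

Given a uniformly $\Pi^1_1$ sequence $\seq{g_k}$, choose $e$ with $W_e=\{(k,n,i):g_k(n)=i\}$. Then $(e,n,i)\in R$ if and only if $g_e(n)=i$. This section of $R$ is already a partial function, so uniformisation leaves it unchanged, and $\psi_e=g_e$.
\end{proof}

\subsection{Group trees}\label{sec_trees}

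\begin{proof}[Proof of Proposition \ref{prop_trees}]
Let $\seq{T_m}$ be the trees given by the normal form for $P$, and let the forest $T$ be their disjoint union. Let $V_k$ be the vector space over the two-element field whose basis is the set of nodes of $T$ of level $k$. Concretely, $V_k$ consists of the finite sets of such nodes, under symmetric difference. The parent function of $T$ extends to linear maps $\pi_k\colon V_{k+1}\to V_k$. These maps make the disjoint union of the spaces $V_k$ into a computable forest $V$, whose set of roots is $V_0$.

Let $B$ be the tree in $V$ above $0\in V_0$. It is ill-founded, because the zero vectors form a branch. Let $C_m$ be the tree in $V$ above the basis vector given by the root of $T_m$.

(1) Suppose that $\seq{b_k}$ is a branch of $C_m$. Since $\pi_k(b_{k+1})=b_k$, each node of $T$ that occurs in $b_k$ has a child in $T$ that occurs in $b_{k+1}$. Starting from the root of $T_m$, which occurs in $b_0$, we obtain a branch of $T_m$. So $m\notin P$.

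(2) Suppose that $m\notin P$, and let $\seq{t_k}$ be a branch of $T_m$. For each $k$, the translation $x\mapsto x+t_k$ is a permutation of $V_k$. Since $\pi_k(x+t_{k+1})=\pi_k(x)+t_k$ for all $x\in V_{k+1}$, these translations together form an automorphism of the forest $V$. It sends the root of $B$ to the root of $C_m$, so $B\cong C_m$.
\end{proof}

\section{Passing to a linear ordering}\label{sec_LO}

Apart from the uniformity, the next theorem is also due to Greenberg, Montalb\'an and Slaman \cite{GMS}.

\begin{theorem}\label{thm_LO}
There are a countable linear ordering $\LL$ with no hyperarithmetic copy, and a Turing functional $\Phi$, such that $\Phi(X)\cong\LL$ for every non-hyperarithmetic $X$.
\end{theorem}

Fix a computable colouring $c\colon\Rat\to\w$ in which every colour occurs densely. Given a labelled forest $\MM$ with universe $\w$, let $\widehat\MM$ be the set of nonempty sequences $s=\seq{q_0,\dots,q_k}$ of rationals such that $c(q_0)$ is a root of $\MM$ and $c(q_{j+1})$ is a child of $c(q_j)$ for all $j<k$. We make $\widehat\MM$ into a labelled forest. The roots are the sequences of length one, the parent of a longer sequence is obtained by deleting its last entry, and $s$ carries the label of $c(q_k)$.

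Order $\widehat\MM$ lexicographically, with each sequence preceding its proper extensions. Fix a computable injection from $\w\times\w$ into $\w\setminus\{0,1\}$, and let $N(s)$ be its value at the level and the label of $s$. Regarding $N(s)$ as a finite linear ordering, let
\[
\LL(\MM)=\sum_{s\in\widehat\MM}\bigl(\Rat+N(s)+\Rat\bigr).
\]
This ordering is computable from $\MM$, uniformly.

\begin{lemma}\label{lem_LO}
Let $\MM$ and $\NN$ be labelled forests with universe $\w$.
\begin{enumerate}
\item If $\MM\cong\NN$, then $\LL(\MM)\cong\LL(\NN)$.
\item If $\LL(\MM)$ has a hyperarithmetic copy, then so does the labelled forest $\widehat\MM$.
\item If $\MM$ has property $(*)$, then so does $\widehat\MM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f\colon\MM\to\NN$ be an isomorphism. Every colour occurs densely in both $c$ and $f\circ c$, so a back-and-forth argument gives an order automorphism $u$ of $\Rat$ with $c\circ u=f\circ c$. Applying $u$ to each entry of a sequence gives a bijection from $\widehat\MM$ to $\widehat\NN$ which preserves levels, labels and the lexicographic order.

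(2) In a copy of $\LL(\MM)$, represent $s$ by the first point of the block $N(s)$. The representatives are exactly the points which have an immediate successor but no immediate predecessor. The size of the maximal chain of immediate successors starting at the representative of $s$ is $N(s)$, and this determines the level and the label of $s$. If $s$ has level $k+1$, then its parent is the rightmost node of level $k$ to the left of $s$. These definitions give a copy of $\widehat\MM$ which is arithmetic in the given copy of $\LL(\MM)$.

(3) The map $h(\seq{q_0,\dots,q_k})=c(q_k)$ preserves labels, sends the roots of $\widehat\MM$ onto the roots of $\MM$, and sends the children of each $s$ onto the children of $h(s)$. So branches can be both projected and lifted along $h$, and the tree above $s$ is well-founded if and only if the tree above $h(s)$ is. Hence $D(r)=D(h(r))$ for every root $r$ of $\widehat\MM$.
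\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_LO}]
Take the universe of $\AAA$ to be $\w$, and let $\LL=\LL(\AAA)$ and $\Phi(X)=\LL(\AAA^X)$. If $X$ is not hyperarithmetic, then $\Phi(X)\cong\LL$ by Lemma \ref{lem_build} and Lemma \ref{lem_LO}(1). By parts (2) and (3) of Lemma \ref{lem_LO}, a hyperarithmetic copy of $\LL$ would yield a hyperarithmetic labelled forest with property $(*)$, contrary to Lemma \ref{lem_read}.
\end{proof}

\end{document}
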